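\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\Pr\left\{#1\right\}}
\newcommand{\one}{\mathbf{1}}

\title{Ordered Hamilton Cycles in Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-ordered Hamiltonian if every sequence of $k$ distinct vertices is visited in order by some Hamilton cycle. Such a graph has minimum degree at least $k-1$. We show that the random $d$-regular graph $G_{n,d}$, with $d\ge3$ fixed, is $(d+1)$-ordered Hamiltonian with high probability if and only if $d\ge 6$. For $d=4,5$ the same conclusion holds once the girth is conditioned to be large. Hence $(k-1)$-regular $k$-ordered Hamiltonian graphs of all large admissible orders exist for every $k\ge5$, which completes the answer to a question of Ng and Schultz. For $d\ge4$ we also find the limiting probability that a Hamilton cycle passes through randomly chosen edges, or vertices, in a given order. The threshold for edges is $n^{1/2}$, improving the bound $n^{2/5}$ of Robinson and Wormald, and the threshold for vertices is $n^{1-1/d}$.
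\end{abstract}

\section{Introduction}

Let $G_{n,d}$ be a graph drawn uniformly from the simple $d$-regular graphs on $V=\{1,\dots,n\}$. Throughout, $d$ is fixed and $n\to\infty$ with $dn$ even. Robinson and Wormald \cite{RW94} proved that $G_{n,d}$ is Hamiltonian whp\footnote{We write \emph{whp} (with high probability) for ``with probability tending to $1$ as $n\to\infty$''.} for every $d\ge3$, using the second moment method. Earlier proofs based on P\'osa rotations \cite{Posa}, such as that of Fenner and Frieze \cite{FF}, needed $d$ to be large. See \cite{Frieze,Wormald} for surveys.

This paper asks to what extent one can prescribe the order in which the Hamilton cycle visits the graph. Following Ng and Schultz \cite{NS}, a graph is \emph{$k$-ordered Hamiltonian} if for all distinct vertices $v_1,\dots,v_k$ it has a Hamilton cycle meeting them in this cyclic order. Much of the work on this property concerns dense graphs, see Kierstead, S\'ark\"ozy and Selkow \cite{KSS} and Faudree's survey \cite{Faudree}.

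Ng and Schultz observed that a $k$-ordered Hamiltonian graph is $(k-1)$-connected, and asked for examples of low degree. The best one can hope for is an infinite family of $(k-1)$-regular examples. M\'esz\'aros \cite{Meszaros} constructed such a family for every odd $k$. She showed that graphs of the kind she used cannot work when $k$ is even. For even $k$ she obtained graphs of maximum degree $k+2$ in which any $k$ vertices lie in order on a cycle. An infinite cubic family for $k=4$ was given by Hsu, Tan, Cheng, Lipt\'ak, Lin and Tsai \cite{Hsu}. To our knowledge the question has remained open for all even $k\ge6$.

A random version of the problem was studied by Robinson and Wormald \cite{RW01}. Choose $j$ edges of $G_{n,d}$ at random and give each a direction. They showed that if $j=o(n^{1/2})$, then whp some Hamilton cycle traverses all these edges in the given directions. When the cyclic order of the edges is prescribed as well, their result needs $j=o(n^{2/5})$. This leaves open whether prescribing the order lowers the threshold.

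We settle the first problem for all remaining $k$, and the second for all $d\ge4$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $d\ge3$.
\begin{enumerate}[(i)]
\item If $d\ge6$ then $G_{n,d}$ is $(d+1)$-ordered Hamiltonian whp.
\item If $d\in\{4,5\}$ then there is a constant $g$ such that $G_{n,d}$, conditioned to have girth greater than $g$, is $(d+1)$-ordered Hamiltonian whp.
\item If $d\le5$ then the probability that $G_{n,d}$ is $(d+1)$-ordered Hamiltonian is bounded away from $1$ for large $n$.
\end{enumerate}
\end{theorem}

The connectivity bound shows that $d+1$ cannot be replaced by $d+2$. Taking $d=k-1$ gives the following.

\begin{corollary}
Let $k\ge5$. For all large $n$ with $(k-1)n$ even there is a $(k-1)$-regular $k$-ordered Hamiltonian graph on $n$ vertices. For such $n$, the least number of edges in a $k$-ordered Hamiltonian graph on $n$ vertices is therefore $(k-1)n/2$.
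\end{corollary}

If the edges or vertices are random, many more of them can be ordered.

\begin{theorem}\label{thm:random}
Let $d\ge4$ and $x\in[0,\infty]$.
\begin{enumerate}[(i)]
\item Let $e_1,\dots,e_j$ be a uniformly random sequence of distinct edges of $G_{n,d}$, each given a direction, where $j/n^{1/2}\to x$. The probability that some Hamilton cycle traverses $e_1,\dots,e_j$ in this order and in these directions tends to
\[
\exp\left\{-\frac{2(d-1)}{d}x^2\right\}.
\]
\item Let $v_1,\dots,v_k$ be a uniformly random sequence of distinct vertices, where $k/n^{1-1/d}\to x$. The probability that some Hamilton cycle visits $v_1,\dots,v_k$ in this order tends to
\[
\exp\left\{-(d+1)x^d\right\}.
\]
\end{enumerate}
\end{theorem}

Our method does not treat the problem of Robinson and Wormald for $d=3$. We explain the difficulty in Section~\ref{sec:concluding}.

\subsection{Proof outline}

Call the prescribed vertices or edges \emph{roots}. The Hamilton cycle is built in three steps.

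First we decide how the cycle will behave near the roots. This is a finite problem on trees and unicyclic graphs, and it is the only step at which an obstruction can occur. It produces a collection of short disjoint paths.

Next we join these paths in the required order into a single path $P$ of length $o(n)$. The connections are random non-backtracking walks, kept apart by the local lemma. Random walks and the local lemma were combined in this way by Broder, Frieze and Upfal \cite{BFU} to route paths in expanders.

Finally we extend $P$ to a Hamilton cycle. Since $P$ was chosen after looking at the graph, we show that \emph{every} suitable path extends, which calls for an exponentially small failure probability. Let $f$ be the number of edges one must add to complete the cycle, and let $m_t$ be a truncated expectation of $2^f-1$ after $t$ random edges have been deleted. We show that $m_t$ grows exponentially in $t$ up to $t=\Theta(n)$, and also that $m_t\le2^{o(n)}$ throughout. So $m_0$ is exponentially small.

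Deleting and restoring random edges is a familiar device, see Fenner and Frieze \cite{FF} and Johansson \cite{Johansson}. In \cite{Johansson} the restored edges are close to uniform, which relies on the degrees being unbounded. In a regular graph they can only join vertices that have lost an edge, and the recursion for $m_t$ is our way around this. Our two deterministic estimates, Lemmas~\ref{lem:few} and~\ref{lem:ends}, adapt the balance condition and the degree count for endpoint sets in \cite{Johansson}.

We state the last two steps in Section~\ref{sec:paths}, deduce the theorems in Section~\ref{sec:main}, and give the remaining proofs afterwards.

\section{Thinness, ears and scattered sets}\label{sec:defs}

From now on $d\ge4$, except in Section~\ref{sec:triangle}, and $n$ is large. Set
\[
q=d-1,\qquad r=\lfloor\ln^{1/2}n\rfloor,\qquad L=\lceil\ln^3n\rceil .
\]
Then $d^r=n^{o(1)}$, while $q^r$ grows faster than any power of $L$. We write $e(S)$ for the number of edges inside $S$, $e(A,B)$ for the number between disjoint sets $A$ and $B$, and $N[v]$ for the set consisting of $v$ and its neighbours.

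\subsection{Thinness and walks}

\begin{definition}\label{def:thin}
Let $0<\gamma<1$. A multigraph on at most $n$ vertices is \emph{$\gamma$-thin} if it is simple and
\begin{enumerate}[(a)]
\item $e(S)\le\left(1+\frac1{20d}\right)|S|$ whenever $|S|\le\gamma n$,
\item $e(A,B)\le\left(\frac d2-\frac18\right)|A\cup B|$ for all disjoint $A,B$,
\item at most $d^{2r}$ vertices lie on cycles of length at most $r$.
\end{enumerate}
\end{definition}

Every subgraph of a $\gamma$-thin graph is $\gamma$-thin.

A walk $x_0x_1\dots x_\ell$ is \emph{non-backtracking} if $x_{i-1}\ne x_{i+1}$ for $0<i<\ell$. The non-backtracking random walk on a $d$-regular graph is the Markov chain on its $dn$ directed edges which moves from $(u,v)$ to a uniformly random $(v,w)$ with $w\ne u$. Let $M$ be its transition matrix.

\begin{lemma}\label{lem:typical}
There is a constant $\gamma=\gamma(d)$ such that whp
\begin{enumerate}[(i)]
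\item $G_{n,d}$ is $\gamma$-thin,
\item every ball of radius $3r$ in $G_{n,d}$ spans at most one cycle,
\item $\frac1{2dn}\le M^\ell(e,e')\le\frac3{2dn}$ for all directed edges $e,e'$ and all $\ell\ge L$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:typical}. We fix this $\gamma$ and say \emph{thin} for $\gamma$-thin.

\subsection{Ears}

\begin{definition}
An \emph{ear} of a vertex set $U$ is a non-backtracking walk $x_0\dots x_\ell$ with $\ell\ge2$, $x_0,x_\ell\in U$ and $x_1,\dots,x_{\ell-1}\notin U$. The set $U$ is \emph{$R$-closed} if it has no ear of length at most $R$. It is \emph{$R$-scattered} if it is $R$-closed and every ball of radius $r$ contains at most $R^2$ of its vertices.
\end{definition}

An ear may repeat vertices, so a short cycle lying just outside $U$ also gives a short ear.

\section{Joining and extending paths}\label{sec:paths}

The following two propositions are proved in Sections~\ref{sec:extend} and~\ref{sec:join}.

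\begin{proposition}\label{prop:extend}
There is a constant $c=c(d)>0$ such that whp $G_{n,d}$ has the following property. Let $P$ be a path with $2\le|V(P)|\le cn$, such that $V(P)$ is $6$-closed and each end of $P$ has a neighbour outside $V(P)$. Then $P$ is contained in a Hamilton cycle.
\end{proposition}

\begin{proposition}\label{prop:join}
There is a constant $R_0=R_0(d)$ such that for each fixed $R\ge R_0$, whp $G_{n,d}$ has the following property. Let $Q_1,\dots,Q_m$ be vertex-disjoint directed paths, each with at least one edge, where $m\ge1$. Suppose that the set $U$ of their vertices is $R$-scattered, and that every end of every $Q_i$ has exactly one neighbour in $U$. Then some path satisfying the hypotheses of Proposition~\ref{prop:extend} traverses $Q_1,\dots,Q_m$ in this order and in the given directions.
\end{proposition}

Together they reduce ordering problems to local ones. A \emph{cover} of a vertex set $T$ is a forest, formed by edges that meet $T$, in which every vertex of $T$ has degree $2$. If $C$ is a component of the subgraph induced by $T$, let $C^+$ be the graph formed by all edges meeting $C$.

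\begin{corollary}\label{cor:local}
For every $K$ there is a constant $g=g(d,K)$ such that whp $G=G_{n,d}$ has the following property. Let $X\ne\emptyset$ have at most $K$ vertices in every ball of radius $3r$. Then there is a set $T\supseteq X$ such that:
\begin{enumerate}[(i)]
\item Each component $C$ of $G[T]$ meets $X$, has at most $g$ vertices and contains at most one cycle. The graphs $C^+$ are vertex-disjoint, and $C^+$ is obtained from $C$ by attaching leaves.
\item The components of any cover of $T$ are paths. However these paths are ordered and directed, some Hamilton cycle traverses them accordingly.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $R\ge R_0$ with $3K^2(R+2)\le R^2$, and put $g=K(R+2)$. Start with $T=X$. While $T$ has an ear of length at most $R+2$, add the vertices of that ear to $T$.

Each step increases $e(T)-|T|$ by at least one. Indeed, every new vertex has at least two neighbours in the enlarged set, and some new vertex has a neighbour in the old set. So a component $C$ built from $h$ ears satisfies $e(C)-|C|\ge h-|C\cap X|$. If $|C|\le r$, then $|C\cap X|\le K$, and $e(C)\le|C|$ by Lemma~\ref{lem:typical}(ii). In that case $h\le K$ and $|C|\le K+K(R+1)=g$. If all components have at most $g$ vertices before a step, then they have $O(1)\le r$ vertices after it, and hence again at most $g$.

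The final set $T$ is $(R+2)$-closed. In particular no vertex outside $T$ has two neighbours in $T$. This gives (i), and shows that a cover consists of paths with ends outside $T$.

Let $U$ be the vertex set of a cover. Each vertex of $U\setminus T$ has exactly one neighbour in $U$, since a second would give an ear of $T$ of length at most $3$. An ear of $U$ extends to an ear of $T$ with at most two more edges, so $U$ is $R$-closed. A ball of radius $r+1$ meets at most $K$ components of $G[T]$, so a ball of radius $r$ contains at most $3Kg\le R^2$ vertices of $U$. Now (ii) follows from Propositions~\ref{prop:join} and~\ref{prop:extend}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:random}}\label{sec:main}

Covers will be built greedily. A \emph{branch} of a tree $\Gamma$ at a vertex $o$ is a component of $\Gamma-o$.

\begin{lemma}\label{lem:greedy}
Let $\Gamma$ be a tree whose non-leaves have degree at least $\Delta\ge3$, with some non-leaves designated as roots. Let $yoy'$ be a path in $\Gamma$, and suppose that each branch at $o$ contains at most $\Delta-2$ roots. Then $\Gamma$ contains vertex-disjoint paths in which every non-leaf has degree $2$, such that one path contains $yoy'$ and no further root, and each other path contains at most one root.
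\end{lemma}

\begin{proof}
Select $oy$ and $oy'$, and process the other non-leaves $v$ in order of distance from $o$. At least two vertices among $v$ and its children are non-roots. If the edge from $v$ to its parent has been selected, select an edge from $v$ to a non-root child. Otherwise select edges to two children, chosen so that these children and $v$ include at most one root. Every path thus begins as a path on three vertices and afterwards acquires only non-roots.
\end{proof}

Recall that a tree with $s$ roots has a \emph{centroid}, a vertex at which every branch contains at most $s/2$ roots. When the roots are non-leaves we may take the centroid to be a non-leaf.

\subsection{Proof of Theorem~\ref{thm:main} (i) and (ii)}

Apply Corollary~\ref{cor:local} with $K=d+1$, and let $g$ be its constant. The probability that $G_{n,d}$ has girth greater than $g$ tends to a positive limit \cite{Bollobas}, so the corollary also holds whp under this conditioning. Let $X$ consist of $d+1$ cyclically ordered roots, and let $T$ be the set given by the corollary.

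We claim that every vertex $o$ is the middle of a path $yoy'$ whose roots, read in one of the two directions, are consecutive in the cyclic order. If $N[o]$ has at least two non-roots, we can choose the path to contain at most one root. Otherwise at most one root lies outside $N[o]$, and there are three cases.
\begin{itemize}
\item If $N[o]$ consists of roots, let $y,y'$ be the predecessor and successor of $o$.
\item If $o$ is a root with a non-root neighbour $y$, let $y'$ be the predecessor or successor of $o$, at least one of which lies in $N[o]$.
\item If $o$ is not a root, let $y,y'$ be two consecutive roots among its $d$ neighbours.
\end{itemize}

Now let $C$ be a component of $G[T]$. If $C^+$ is a tree, let $o$ be a centroid. As $\lfloor(d+1)/2\rfloor\le d-2$, Lemma~\ref{lem:greedy} applies to $C^+$ with $\Delta=d$ and the path from the claim. Under the girth condition in (ii) this is the only case.

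Suppose then that $d\ge6$ and $C^+$ contains a cycle. We delete one edge of the cycle to obtain a tree $\Gamma$, and use the lemma with $\Delta=d-1$.

If some $o\in C$ has at least $d-1$ roots in $N[o]$, delete an edge not incident to $o$. Each branch at $o$ then contains exactly one vertex of $N[o]$, and so at most $3\le d-3$ roots. We use the path from the claim.

If there is no such vertex, delete any edge of the cycle and let $o$ be a centroid of $\Gamma$. Each branch has at most $\lfloor(d+1)/2\rfloor\le d-3$ roots. As $N[o]$ has at least three non-roots, $\Gamma$ contains a path $yoy'$ with at most one root, and we use this path.

Doing this for every $C$ gives a cover of $T$ in which the roots on each path are consecutive in the cyclic order. Direct and order the paths so that the roots appear as required, and apply Corollary~\ref{cor:local}(ii). \qed

\subsection{Proof of Theorem~\ref{thm:main} (iii)}\label{sec:triangle}

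With probability bounded away from zero, $G_{n,d}$ has a triangle $uvw$ in which $w$ is the only common neighbour of $u$ and $v$ \cite{Bollobas,Wormald}. Choose neighbours $u_1,\dots,u_{d-3}$ of $u$ and $v_1,\dots,v_{d-3}$ of $v$ outside the triangle, and distinct vertices $y,y'\notin N[u]\cup N[v]$. For $d=3,4,5$ respectively, take the roots in the cyclic order
\[
(u,y,v,y'),\qquad(u,v_1,u_1,v,y),\qquad(u,v_1,u_1,v,u_2,v_2).
\]
No root adjacent to $u$ is next to $u$ in this order. So a cycle with this order must use the edges from $u$ to its two non-root neighbours, one of which is $w$. The same holds for $v$. The cycle then contains $uwv$, which makes $u$ and $v$ consecutive roots, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:random}}

Discarding roots preserves the existence of the cycle, so we may assume that $x<\infty$ and that there are at least three roots. Fix a graph $G$ satisfying Lemma~\ref{lem:typical} and Corollary~\ref{cor:local} with $K=d$, and choose the roots at random.

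Balls of radius $3r$ have $n^{o(1)}$ vertices, and only $n^{o(1)}$ vertices lie within distance $r$ of a cycle of length at most $r$. In both parts, therefore, whp no root is this close to such a cycle. Then each $C^+$ given by Corollary~\ref{cor:local} is a tree.

(i) The expected number of balls of radius $3r$ meeting three root edges is at most $n^{1+o(1)}(j/n)^3=o(1)$. The expected number of consecutive root edges sharing a vertex is $O(j/n)=o(1)$. Assume that neither occurs.

If two root edges share a vertex, they are consecutive on any cycle containing both, so the required cycle does not exist. Otherwise apply Corollary~\ref{cor:local} to the set of endpoints of the root edges. Each tree $C^+$ contains one or two root edges. If it contains two, separate them by deleting an edge of the path between them. Apply Lemma~\ref{lem:greedy} to each resulting tree, with no root vertices and with $oy$ its root edge. We obtain a cover containing the root edges on distinct paths, and the required cycle exists.

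There are $n\binom d2$ pairs of adjacent edges. The expected number consisting of two root edges is asymptotic to
\[
n\binom d2\left(\frac{2j}{dn}\right)^2\to\frac{2(d-1)}{d}x^2 .
\]
Two overlapping pairs involve at least three edges, so tuples containing overlapping pairs contribute $O(n(j/n)^3)=o(1)$ to each factorial moment. The number of adjacent pairs of root edges is thus asymptotically Poisson, and (i) follows.

(ii) The expected number of balls of radius $3r$ with more than $d$ roots is at most $n^{1+o(1)}(k/n)^{d+1}=o(1)$. The expected number of consecutive roots within distance $2$ of each other is $O(k/n)=o(1)$. Assume that neither occurs.

Call $v$ \emph{blocked} if $N[v]$ contains at least $d$ roots. On a Hamilton cycle, a blocked vertex and its two neighbours include two successive roots. So the required cycle does not exist if some vertex is blocked. If no vertex is blocked, apply Corollary~\ref{cor:local} to the set of roots. In each $C^+$ take a centroid $o$ and a path $yoy'$ with at most one root. As $\lfloor d/2\rfloor\le d-2$, Lemma~\ref{lem:greedy} gives a cover with the roots on distinct paths, and the required cycle exists.

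The expected number of blocked vertices is $(d+1)n(k/n)^d+o(1)$, which tends to $(d+1)x^d$. By Lemma~\ref{lem:typical}(ii) we have $|N[v]\cap N[v']|\le3<d$ for $v\ne v'$, so two blocked vertices involve at least $d+1$ roots. Tuples with overlapping neighbourhoods therefore contribute $O(n(k/n)^{d+1})=o(1)$ to each factorial moment. The number of blocked vertices is asymptotically Poisson, and (ii) follows. \qed

\section{Proof of Proposition~\ref{prop:extend}}\label{sec:extend}

We will replace $P$ by a single vertex $p$ of degree $2$. So let $H$ be a multigraph on at most $n$ vertices with maximum degree at most $d$, and with a distinguished vertex $p$ of degree $2$ whose two neighbours are distinct. A \emph{defect} is a vertex of degree less than $d$. We call $H$ \emph{separated} if every defect other than $p$ has degree $d-1$, and any two defects are at distance at least $5$. We call $H$ \emph{good} if it is separated and $H-p$ is thin.

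A \emph{gap} in a linear or cyclic ordering of $V(H)$ is a pair of consecutive vertices that are not adjacent. Let $f(H)$ be the least number of gaps in a cyclic ordering. Adding edges cannot increase $f$, and $f(H)=0$ exactly when $H$ is Hamiltonian. If $f(H)>0$, the least number of gaps in a linear ordering is $f(H)-1$, and linear orderings attaining it are called \emph{optimal}.

\subsection{Few gaps}

\begin{lemma}\label{lem:few}
Uniformly over good $H$ with at most $\gamma n/10$ defects, $f(H)=o(n)$.
\end{lemma}

\begin{proof}
We work in $H'=H-p$. All its degrees are $d-1$ or $d$, and at most $\gamma n/8$ of them are $d-1$. Write $\deg(A)$ for the sum of the degrees in $A$. We first show that for all disjoint $A,B$,
\begin{equation}\label{eq:balance}
\deg(A)-e(A,B)\ge2(|A|-|B|).
\end{equation}
In the terminology of \cite{Johansson}, this says that $H'$ is $2$-balanced.

Suppose that \eqref{eq:balance} fails, so that $|A|>|B|$. Since $\deg(A)\ge3|A|$, we have $d|B|\ge e(A,B)>|A|+2|B|$. Hence $|B|>|A\cup B|/q$ and $e(A,B)>(1+1/q)|A\cup B|$. By Definition~\ref{def:thin}(a), $|A\cup B|>\gamma n$. But then
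\[
e(A,B)>(d-2)|A|+2|B|-\frac{\gamma n}8\ge\left(\frac d2-\frac18\right)|A\cup B|,
\]
which contradicts Definition~\ref{def:thin}(b).

Let $e^*(X,Y)$ be the number of adjacent ordered pairs in $X\times Y$. By the max-flow min-cut theorem, the bipartite double cover of $H'$ has a $2$-factor provided that $e^*(X,\overline Y)\ge2(|X|-|Y|)$ for all $X,Y\subseteq V(H')$. With $A=X\setminus Y$ and $B=Y\setminus X$,
\[
e^*(X,\overline Y)\ge e^*(A,\overline Y)+e^*(X\cap Y,A)=\deg(A)-e(A,B),
\]
so this condition follows from \eqref{eq:balance}. Projecting the $2$-factor to $H'$ gives edge weights in $\{0,\frac12,1\}$ which sum to $2$ at every vertex.

The edges of weight $\frac12$ form a graph with even degrees. Split it into edge-disjoint cycles, and note that by Definition~\ref{def:thin}(c) any family of edge-disjoint cycles has $o(n)$ members. Let $F$ consist of the edges of weight $1$ and a maximum matching from each cycle. Then $F$ has maximum degree at most $2$ and $|V(H')|-o(n)$ edges. So it has $o(n)$ path components, counting isolated vertices, and $o(n)$ cycles. Listing the components one after another, followed by $p$, gives a cyclic ordering with $o(n)$ gaps.
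\end{proof}

\subsection{Many pairs of ends}

Put $\alpha=\gamma/(d+1)$. The next proof shows that the ends and pivots of P\'osa rotations span a dense set, as in \cite{FP,Johansson}.

\begin{lemma}\label{lem:ends}
If $H$ is good and $f(H)>0$, then at least $\alpha^2n^2$ ordered pairs of vertices are the ends of an optimal ordering.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_N)$ be optimal and let $x_i$, $i\le N-2$, be adjacent to $x_N$. The \emph{rotation} with \emph{pivot} $x_i$ produces the ordering
\[
(x_1,\dots,x_i,x_N,x_{N-1},\dots,x_{i+1}).
\]
It creates no gap. So the new ordering is optimal, and $x_ix_{i+1}$ must have been an edge. Distinct pivots give distinct new ends, each different from $x_N$ and within distance $2$ of it.

Fix an optimal ordering. Let $S$ be the set of last vertices of the orderings reachable from it by zero or more rotations. Let $W$ consist of $S$ and all pivots of these orderings, so that $|W|\le(d+1)|S|$. Let $s$ be the number of vertices of degree $d$ in $S$.

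Every defect in $S$ admits a rotation, whose new end has degree $d$ because $H$ is separated. Different defects give different new ends for the same reason. Hence $|S|\le2s$, and in particular $s\ge1$. An end of degree $d$ admits at least three rotations, and at most one of the new ends is a defect. Hence $s\ge3$.

Now consider degrees in $H[W]$. A pivot has degree at least $2$, being adjacent to the old end and the new end. A vertex $x\in S$ has degree at least $\deg_H(x)-1$, since all its neighbours except possibly its predecessor are pivots. Thus every vertex of $W'=W\setminus\{p\}$ has degree at least $2$ in $H[W]$, and $s$ of them have degree at least $3$. At most two edges go to $p$, so
\[
e(W')-|W'|\ge\frac{s-2}2\ge\frac s6\ge\frac{|W'|}{12(d+1)}>\frac{|W'|}{20d}.
\]
As $H-p$ is thin, $|W'|>\gamma n$ and so $|S|\ge\alpha n$. For each $x\in S$, reverse an optimal ordering ending at $x$ and repeat the argument. This gives at least $\alpha n$ partners for $x$.
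\end{proof}

\subsection{Deleting random pairs}

We use the configuration model \cite{Bollobas}. Each vertex has $d$ points, and a uniformly random pairing of the $dn$ points defines a multigraph $G$. It is simple with probability bounded away from zero, and given that it is simple it is distributed as $G_{n,d}$. Set
\[
\kappa=\frac{\alpha^2}{2d^2},\qquad\delta=\frac{\kappa}{8d^7}.
\]

Fix a path $P$, viewed as a sequence of pairs of points, with $2\le|V(P)|\le\delta n/4d$. Condition on the set $\pi\supseteq P$ of all pairs having a point at a vertex of $P$. Suppose that each end of $P$ has a neighbour outside $V(P)$, and let $a$ and $b$ be the least such neighbours of the two ends. We may assume $a\ne b$, as otherwise $V(P)$ is not $6$-closed. The rest of the pairing is uniform on the set $\Pi$ of points not used by $\pi$.

For a partial pairing $\tau$ of $\Pi$, let $H_\tau$ be the multigraph on $(V\setminus V(P))\cup\{p\}$ whose edges are $pa$, $pb$ and those given by $\tau$. Define
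\[
\varphi(\tau)=\left(2^{f(H_\tau)}-1\right)\one\{H_\tau-p\text{ is thin}\},\qquad
\sigma(\tau)=\one\{H_\tau\text{ is separated}\}.
\]
Adding a pair to $\tau$ cannot increase $\varphi$. If the added pair decreases $f$, then it at least halves $\varphi$. Let $\tau_t$ be uniform among the partial pairings of $\Pi$ that leave exactly $2t$ points free, and put
\[
m_t=\E{\varphi(\tau_t)\sigma(\tau_t)}.
\]

\begin{lemma}\label{lem:growth}
For $2\le t\le\delta n/4$ we have $m_t\ge(1+\kappa/4)\,m_{t-2}$.
\end{lemma}

\begin{proof}
Let $\tau$ leave at most $\delta n/2$ points free. Then $\tau$ pairs at least $2n$ points, and $H_\tau$ has at most $1+d|V(P)|+\delta n/2\le\delta n$ defects.

Suppose that $H_\tau$ is good. Call a vertex \emph{safe} if it is at distance at least $6$ from every defect and lies on no cycle of length at most $5$. At most $d^6\delta n+d^{2r}\le2d^6\delta n$ vertices are unsafe. The graph stays good if we delete one edge at a safe vertex. It also stays good if we delete one edge at each of two safe vertices whose distance is at least $7$.

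For $1\le t\le\delta n/4$, couple the pairings so that $\tau_{t-1}=\tau_t+e$. Given $\tau_{t-1}$, the pair $e$ is uniform among its pairs. Given $\tau_t$, it is uniform among the pairs of free points. Then
\begin{equation}\label{eq:split}
m_t=\E{\varphi(\tau_{t-1})\sigma(\tau_t)}
+\E{\big(\varphi(\tau_t)-\varphi(\tau_t+e)\big)\sigma(\tau_t)},
\end{equation}
and both terms are non-negative.

If $H_{\tau_{t-1}}$ is good, a uniformly random paired point lies at an unsafe vertex with probability at most $d^7\delta=\kappa/8$. So the first term of \eqref{eq:split} is at least $(1-\kappa/8)m_{t-1}$.

To bound the second term for $t\ge2$, we generate $(\tau_t,e)$ in another way. Take $\tau_{t-2}$, and choose a uniformly random ordered pair $(\xi,\zeta)$ of points belonging to two different pairs of $\tau_{t-2}$. Delete those two pairs to get $\tau_t$, and set $e=\{\xi,\zeta\}$. Every outcome $(\tau_t,\xi,\zeta)$ arises in exactly $(2t-2)(2t-3)$ ways, one for each choice of the former partners of $\xi$ and $\zeta$. So $(\tau_t,e)$ has the correct distribution.

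Condition on $\tau_{t-2}=\tau$ with $\varphi(\tau)\sigma(\tau)>0$. By Lemma~\ref{lem:ends}, at least
\[
\alpha^2n^2-4d^6\delta n^2-d^7n\ge\alpha^2n^2/2
\]
ordered pairs $(x,y)$ of safe vertices at distance at least $7$ are the ends of an optimal ordering of $H_\tau$. For each of them fix such an ordering, and fix points at $x$ and at $y$ whose edges the ordering does not use. The random pair $(\xi,\zeta)$ is one of these pairs of points with probability at least $\alpha^2n^2/(2d^2n^2)=\kappa$.

When it is, $H_{\tau_t}$ is good and the ordering has gained no gap. Hence $\varphi(\tau_t)=\varphi(\tau)$ and $\sigma(\tau_t)=1$. Moreover $e$ joins the two ends of the ordering, so it decreases $f$. The second term of \eqref{eq:split} is therefore at least $\frac\kappa2m_{t-2}$.

Applying \eqref{eq:split} at $t$ and at $t-1$, we obtain
\[
m_t\ge\left(\left(1-\frac\kappa8\right)^2+\frac\kappa2\right)m_{t-2}
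\ge\left(1+\frac\kappa4\right)m_{t-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Take $t=2\lfloor\delta n/8\rfloor$. Since $\delta<\gamma/10$, Lemma~\ref{lem:few} gives $m_t\le2^{o(n)}$. By Lemma~\ref{lem:growth},
\[
m_0\le(1+\kappa/4)^{-t/2}\,2^{o(n)}\le e^{-c_1n}
\]
for a constant $c_1=c_1(d)>0$, uniformly in $P$ and $\pi$.

Suppose that $G$ is thin and $V(P)$ is $6$-closed. No vertex outside $P$ has two neighbours on $P$, and those with one neighbour on $P$ are at mutual distance at least $5$ in $G-V(P)$. So $H_{\tau_0}$ is good. A Hamilton cycle of $H_{\tau_0}$ contains $apb$, and replacing $p$ by $P$ turns it into a Hamilton cycle of $G$. Thus if $P$ does not extend, then $\varphi(\tau_0)\sigma(\tau_0)\ge1$. Given $\pi$, the probability that $G$ is thin and $P$ violates the proposition is therefore at most $m_0$.

Each path in $G$ determines exactly one $\pi$, and $G$ has at most $n^2d^{cn}$ paths with at most $cn$ vertices. Summing over $(P,\pi)$, the probability that $G$ is thin and some path violates the proposition is at most $n^2d^{cn}e^{-c_1n}$. This is $o(1)$ if $c\le\delta/4d$ is small enough. We finish by conditioning on simplicity and applying Lemma~\ref{lem:typical}(i).
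\end{proof}

\section{Proof of Proposition~\ref{prop:join}}\label{sec:join}

Fix a graph satisfying Lemma~\ref{lem:typical}, and let $R>6$. Implicit constants in this section depend only on $d$.

In a graph with at most one cycle, a non-backtracking walk is determined by its ends, its length and the direction in which it travels along the cycle. So Lemma~\ref{lem:typical}(ii) gives the following.
\begin{enumerate}
\item[(W1)] For $\ell\le3r$, at most two non-backtracking walks of length $\ell$ go from one given vertex to another, or to itself.
\end{enumerate}
At most $2q^h$ non-backtracking walks of length $h$ start at a given vertex. Applying (W1) to the last $\min\{\ell,r\}$ steps of a walk gives a second bound.
\begin{enumerate}
\item[(W2)] For every $\ell$, at most $4R^2q^{\ell-\min\{\ell,r\}}$ non-backtracking walks of length $\ell$ go from a given vertex to $U$.
\end{enumerate}
By (W1), every ball of radius $r$ has at least $q^r/2$ vertices. Double counting gives $|U|\le2R^2q^{-r}n=o(n/L)$.

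\subsection{Connectors and clashes}

For $1\le i<m$, let the \emph{connector} $W_i$ be a uniformly random non-backtracking walk of length $3L$ from the last vertex of $Q_i$ to the first vertex of $Q_{i+1}$, whose second and penultimate vertices lie outside $U$. The connectors are chosen independently. Let $P$ be the walk $Q_1W_1Q_2\cdots W_{m-1}Q_m$. It has length $o(n)$.

The ends of the $Q_i$ have one neighbour each in $U$. So $W_i$ is the non-backtracking random walk started at the last edge of $Q_i$, conditioned to be at the first edge of $Q_{i+1}$ after $3L+1$ steps. If $s+s'\le2L$, then Lemma~\ref{lem:typical}(iii) gives
\begin{equation}\label{eq:arms}
\Prob{\text{$W_i$ has $s$ given first steps and $s'$ given last steps}}\le3q^{-s-s'}.
\end{equation}

An \emph{arm} is an initial segment, of length at most $2L$, of a connector or of its reverse. Each vertex of $U$ also counts as a trivial arm. All non-trivial arms starting at a given vertex come from the same end of the same connector. Two arms are \emph{compatible} unless they come from opposite ends of one connector and have total length more than $2L$.

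Any two positions on $P$ are the final positions of two compatible arms. This needs checking only for positions $t\le t'$ on the same connector. If $t'\le2L$ or $t\ge L$, use two arms from the same end. Otherwise use arms from opposite ends, each of length less than $L$.

Write $\overline A$ for the reverse of a walk $A$. A \emph{clash} is a non-backtracking walk $AY\overline{A'}$ that visits a vertex outside $U$, where $A,A'$ are compatible arms and $Y$ has at most $6$ edges. A clash contains an ear of $U$, so it has length more than $R$. In particular one of its arms is non-trivial.

\begin{lemma}\label{lem:noclash}
If there is no clash, then $P$ is a path satisfying the hypotheses of Proposition~\ref{prop:extend}.
\end{lemma}

\begin{proof}
Every walk has a unique non-backtracking \emph{reduction}, obtained by repeatedly cancelling backtracks. Take two positions on $P$, with compatible arms $A,A'$ ending there, and a non-backtracking walk $Y$ of length at most $6$ between their vertices. The reduction $Z$ of $AY\overline{A'}$ consists of an initial segment of $A$, a segment of $Y$ and a reversed initial segment of $A'$. It is not a clash, so it lies inside $U$.

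Suppose first that $Y$ has length $0$. The first step of a non-trivial arm leaves $U$, so $A$ and $A'$ must cancel completely. Then $A=A'$ and the two positions coincide. Thus $P$ is a path.

In general $Y$ is the reduction of $\overline AZA'$, so each of its edges lies on a connector or inside $U$. Hence $Y$ stays in $V(P)$, and $V(P)$ is $6$-closed. Taking $Y$ to be a single edge shows that each end of $P$ has just one neighbour in $V(P)$.
\end{proof}

\subsection{Avoiding clashes}

For $i\ne j$, let $E_{ij}$ be the event that some clash uses non-trivial arms of both $W_i$ and $W_j$. Let $E_{ii}$ be the event that some clash has all its non-trivial arms in $W_i$. For fixed $i$, the sum $\sum_j\Prob{E_{ij}}$ is at most the sum of the two bounds below.

\emph{Arms not from the same end of a connector.} Reversing the clash if necessary, let $A$ be a non-trivial arm of $W_i$. The clash is then a walk of length $\ell\in(R,4L+6]$ from an end of $W_i$ to $U$. A given walk can be split as $AY\overline{A'}$ in at most $7(\ell+1)$ ways. If $A'$ is non-trivial, the last vertex of the walk determines the end of a connector from which $A'$ comes. By \eqref{eq:arms} and independence, a given split is realised with probability at most $9q^{6-\ell}$. By (W2) the total is at most
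\[
O(R^2)\sum_{\ell=R+1}^{4L+6}\ell\,q^{-\min\{\ell,r\}}=O(R^3q^{-R})+o(1).
\]

\emph{Both arms from the same end of $W_i$.} Let $A$ and $A'$ have lengths $s\ge s'$, so that $s\ge(R-6)/2$. We count the walks that can occur as $A$. Put $h=\min\{s,r\}$ and choose the first $s-h$ steps, in at most $q^{s-h}$ ways. Say they end at $v$.

If $s'\ge s-h$, removing these steps from both arms leaves a non-backtracking walk from $v$ to $v$ of length at most $2h+6$. Its first $h$ steps complete $A$, so by (W1) there are $O(h)$ ways to do so. If $s'<s-h$, then $h=r$ and $A$ ends within distance $6$ of a vertex already chosen. By (W1) there are then $O(L)$ ways to complete $A$. By \eqref{eq:arms}, the probability of a clash of this kind is at most
\[
\sum_{s\ge(R-6)/2}O(sq^{-s})+O(L^2q^{-r})=O(Rq^{-R/2})+o(1).
\]

So if $R_0$ and $n$ are large, $\sum_j\Prob{E_{ij}}\le1/8$ for every $i$. The event $E_{ij}$ depends only on $W_i$ and $W_j$, and the events sharing an index with it have total probability at most $1/4$. The Lov\'asz local lemma \cite{AS}, with weight $2\Prob{E}$ for each event $E$, shows that with positive probability there is no clash. Lemma~\ref{lem:noclash} completes the proof. \qed

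\section{Proof of Lemma~\ref{lem:typical}}\label{sec:typical}

We check conditions (a) and (c) of Definition~\ref{def:thin} in the configuration model. Let $\eta=1/(20d)$ and $|S|=s\le n/4$. If the partners of the points of $S$ are exposed one at a time, each lies in $S$ with conditional probability at most $2s/n$. So (a) fails with probability at most
\[
\sum_{1\le s\le\gamma n}\binom ns2^{ds}\left(\frac{2s}n\right)^{(1+\eta)s}
\le\sum_{1\le s\le\gamma n}\left(2^{d+4}\left(\frac sn\right)^\eta\right)^s,
\]
which is $o(1)$ for small $\gamma$. The expected number of vertices on cycles of length at most $r$ is $O(q^r)$, and (c) follows from Markov's inequality.

For (b) we use Friedman's theorem \cite{Friedman}: for every $\varepsilon>0$, whp all adjacency eigenvalues of $G_{n,d}$ other than the largest have absolute value at most $2\sqrt{d-1}+\varepsilon$. As $d\ge4$, the least eigenvalue is then at least $-(d-\frac12)$. Applying this to the vector $\one_A-\one_B$ gives
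\[
2e(A,B)-2e(A)-2e(B)\le\left(d-\tfrac12\right)|A\cup B|.
\]
Counting degrees gives $2e(A,B)+2e(A)+2e(B)\le d|A\cup B|$. Adding the two inequalities yields (b).

Parts (ii) and (iii) follow from results of Lubetzky and Sly \cite[Lemma 2.1 and Theorem 2]{LS}. They prove that whp every ball of radius $\lfloor\frac15\log_qn\rfloor$ spans at most one cycle. They also prove that whp the non-backtracking random walk, from any initial directed edge, is within total variation distance $1/4$ of uniform after $t_0=\log_q(dn)+O(1)$ steps. After $\ell\ge L$ steps the distance is then at most $2^{-\lfloor L/t_0\rfloor}\le n^{-2}$, which gives (iii). \qed

\section{Concluding remarks}\label{sec:concluding}

For $d\ge4$ and roots that are sparse in every small ball, Corollary~\ref{cor:local} turns the search for an ordered Hamilton cycle into a problem about bounded neighbourhoods of the roots. We end with two questions it leaves open.

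The first is the cubic case of the problem of Robinson and Wormald. The essential use of $d\ge4$ is in Lemma~\ref{lem:ends}. In a cubic graph the end of a Hamilton path has only two rotations, so our count gives only minimum degree $2$ in $H[W]$, and thinness does not force $W$ to be large.

The second concerns the number of roots. A scattered set can have $n^{1-o(1)}$ vertices. On the other hand $G_{n,d}$ has at most $d^n$ Hamilton cycles, so a set of vertices that can be visited in every cyclic order has size $O(n/\ln n)$. We do not know whether this order of magnitude is reached by all sets whose vertices are a large constant distance apart.

\end{document}
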